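\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}

\begin{document}
\allowdisplaybreaks
\title{\large\bf The sharp sensitivity exponent for global boundedness in a
three-dimensional Keller--Segel--Stokes system modeling coral fertilization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the coral fertilization model
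\[
\left\{
\begin{array}{l}
\rho_t+u\cdot\nabla\rho=\Delta\rho-\nabla\cdot(\rho\cS(x,\rho,c)\nabla c)-\rho m,\\
m_t+u\cdot\nabla m=\Delta m-\rho m,\\
c_t+u\cdot\nabla c=\Delta c-c+m,\\
u_t=\Delta u-\nabla P+(\rho+m)\nabla\phi,\quad\nabla\cdot u=0
\end{array}\right.
\]
in a smooth bounded domain $\Omega\subset\R^3$, with no-flux and no-slip boundary
conditions and a sensitivity tensor obeying $|\cS|\le C_S(1+\rho)^{-\alpha}$.
Global boundedness for large data was proved by Li, Pang and Wang for
$\alpha>\frac13$ and by Zheng for $\alpha>0$. We prove it for $\alpha>-k$, where
$k>0$ depends only on $\Omega$ and $\|\nabla\phi\|_{L^\infty}\int_\Omega\rho_0$ and
tends to $\frac13$ as this product tends to zero. In particular, every bounded
sensitivity is allowed, for data of any size. Conversely, for each $\alpha<0$ we
construct a smooth tensor and a solution which forms a Dirac mass in finite time.
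Hence $\alpha\ge0$ is the exact condition for unconditional boundedness. For
$-\frac13<\alpha<0$ blow-up is impossible without buoyancy. We also show that the
bounded solutions converge exponentially if the masses of sperm and egg differ, and
at the exact rate $1/t$ if they agree.
\end{abstract}

\section{Introduction}

Many cells steer their motion by the gradient of a chemical. In the Keller--Segel
model \cite{KS} the cells emit this chemical themselves, and the resulting feedback
can concentrate mass in finite time. In the broadcast spawning of corals there is no
such direct feedback, since sperm follow a signal emitted by the eggs. The sperm can,
however, act on the signal through the water which they set in motion. This paper
determines when that indirect action can produce a singularity.

We consider the problem
\begin{equation}\label{sys}
\left\{
\begin{array}{ll}
\rho_t+u\cdot\nabla\rho=\Delta\rho-\nabla\cdot(\rho\cS(x,\rho,c)\nabla c)-\rho m
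 &\text{in }\Omega\times(0,T),\\
m_t+u\cdot\nabla m=\Delta m-\rho m&\text{in }\Omega\times(0,T),\\
c_t+u\cdot\nabla c=\Delta c-c+m&\text{in }\Omega\times(0,T),\\
u_t=\Delta u-\nabla P+(\rho+m)\nabla\phi,\quad\nabla\cdot u=0
 &\text{in }\Omega\times(0,T),\\
(\nabla\rho-\rho\cS\nabla c)\cdot\nu=\partial_\nu m=\partial_\nu c=0,\quad u=0
 &\text{on }\partial\Omega\times(0,T),\\
(\rho,m,c,u)(\cdot,0)=(\rho_0,m_0,c_0,u_0)&\text{in }\Omega,
\end{array}\right.
\end{equation}
in a smooth bounded domain $\Omega\subset\R^3$. The unknowns are the sperm density
$\rho$, the egg density $m$, the signal $c$, and the velocity $u$ and pressure $P$ of
the fluid. The potential $\phi\in W^{2,\infty}(\Omega)$ is given. The sensitivity
$\cS\in C^2(\Ob\times[0,\infty)^2;\R^{3\times3})$ may contain rotational components,
and satisfies
\begin{equation}\label{S}
|\cS(x,\rho,c)|\le C_S(1+\rho)^{-\alpha}\qquad\text{with some }C_S>0,\ \alpha\in\R .
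\end{equation}

The analysis of chemotaxis in spawning goes back to Kiselev and Ryzhik \cite{KR}, who
used one gamete density and a prescribed flow. Espejo and Winkler \cite{EW} treated
the four-component model in two dimensions, with $\cS=I$ and a Navier--Stokes fluid.
In the plane some negative values of $\alpha$ are also known to be admissible; see
Zheng and Li \cite{ZL} and the references there.

In three dimensions, Li, Pang and Wang \cite{LPW} proved global boundedness and
stabilization for \eqref{sys} when $\alpha>\frac13$, and for small data when
$\alpha=0$. Zheng \cite{Zheng} lowered the large-data condition to $\alpha>0$. To our
knowledge this is the best available result for \eqref{sys}. For $\alpha=0$, the
results we know on this model and its variants require a smallness condition
\cite{CKL,HPW}, porous medium diffusion \cite{DL}, or a limitation of the flux at
large signal gradients \cite{Liu}. For the different system in which the cells consume
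the signal, Shi, Wang and Yang \cite{SWY} have recently proved large-data regularity
in $\R^3$ with $\cS=I$. They use an entropy structure that general tensors do not
have. As to singularities, Li and Zhou \cite{LZ} constructed blow-up for a
Keller--Segel--Navier--Stokes system with direct signal production, where blow-up
already occurs without the fluid. We know of no earlier blow-up result for
\eqref{sys}.

As in \cite{LPW}, the initial data are assumed to satisfy
\begin{equation}\label{data}
\left\{
\begin{array}{l}
\rho_0,m_0\in C^0(\Ob)\text{ and }c_0\in W^{1,\infty}(\Omega)
\text{ are nonnegative and not identically zero},\\
u_0\in D(A^\beta)\text{ for all }\beta\in(\frac34,1),
\end{array}\right.
\end{equation}
where $A$ is the Stokes operator in $L^2_\sigma(\Omega)$. We write $\|\cdot\|_p$ for
the norm of $L^p(\Omega)$ and $\overline f$ for the mean of $f$ over $\Omega$. For a
\emph{classical solution} on $[0,T)$ we require that $\rho,m,c,u$ belong to
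$C^0(\Ob\times[0,T))\cap C^{2,1}(\Ob\times(0,T))$, that $\rho,m,c\ge0$, and that
$\nabla c$ is bounded on $\Omega\times(0,T')$ for each $T'<T$. Uniqueness is
understood up to adding a function of time to $P$.

Our first result reaches $\alpha=0$ and goes below it, for data of any size.

\begin{theorem}\label{T1}
There is a nonincreasing function $k_\Omega:[0,\infty)\to(0,\frac13]$, depending only
on $\Omega$ and satisfying $k_\Omega(\mu)\to\frac13$ as $\mu\to0$, with the following
property. If \eqref{S} and \eqref{data} hold with
\begin{equation}\label{cond}
\alpha>-k_\Omega\big(\|\nabla\phi\|_\infty\|\rho_0\|_1\big),
\end{equation}
then \eqref{sys} has a unique global classical solution, and for each
$\beta\in(\frac34,1)$ there is $K>0$ such that
\begin{equation}\label{bound}
\|\rho(t)\|_\infty+\|m(t)\|_\infty+\|c(t)\|_{W^{1,\infty}(\Omega)}
+\|A^\beta u(t)\|_2\le K\qquad\text{for all }t>0.
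\end{equation}
In particular, this holds for all $\phi$ and all initial data if $\alpha\ge0$.
\end{theorem}

Next we describe the behavior of these solutions for large times. Put
$\rho_\infty=(\overline{\rho_0}-\overline{m_0})_+$ and
$m_\infty=(\overline{m_0}-\overline{\rho_0})_+$.

\begin{theorem}\label{T2}
For the solution in Theorem \ref{T1} there are $K,\delta>0$ such that, for $t\ge1$,
\begin{equation}\label{osc}
\|\rho-\overline\rho\|_\infty+\|m-\overline m\|_\infty+\|c-\overline c\|_\infty
+\|u\|_\infty\le Ke^{-\delta t}.
\end{equation}
Moreover,
\begin{align}
\|\rho-\rho_\infty\|_\infty+\|m-m_\infty\|_\infty+\|c-m_\infty\|_\infty
&\le Ke^{-\delta t}&&\text{if }\overline{\rho_0}\ne\overline{m_0},\label{uneq}\\
\|\rho-\tfrac1t\|_\infty+\|m-\tfrac1t\|_\infty+\|c-\tfrac1t\|_\infty
&\le Kt^{-2}&&\text{if }\overline{\rho_0}=\overline{m_0}.\label{eq}
\end{align}
\end{theorem}

Finally, Theorem \ref{T1} is sharp both for strong and for vanishing buoyancy.

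\begin{theorem}\label{T3}
Let $x_0\in\Omega$.

{\rm(i)} There is $\phi\in C_0^\infty(\Omega)$, with $\nabla\phi=e_3$ near $x_0$, such
that for every $\alpha<0$ one can find a $C^\infty$ tensor $\cS$ satisfying \eqref{S}
and smooth data satisfying \eqref{data} whose classical solution blows up at a finite
time $T$. More precisely, there are $M_0>0$ and $\rho_T\in L^1(\Omega)$ such that
\begin{equation}\label{dirac}
\rho(\cdot,t)\overset{*}{\rightharpoonup}M_0\delta_{x_0}+\rho_T
\quad\text{as measures when }t\nearrow T.
\end{equation}

{\rm(ii)} If $\alpha<-\frac13$, the same conclusion holds with $\phi\equiv0$ and
$u\equiv0$.
\end{theorem}

\begin{remark}
By Theorems \ref{T1} and \ref{T3}, condition \eqref{S} guarantees global boundedness
for all potentials and all data \emph{if and only if} $\alpha\ge0$. Necessarily
$k_\Omega(\mu)\to0$ as $\mu\to\infty$, and the value $k_\Omega(0)=\frac13$ cannot be
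increased. For $-\frac13<\alpha<0$, the tensor and the data of Theorem \ref{T3}(i)
give a global bounded solution once $\phi$ is replaced by a small multiple of itself.
In this sense the singularity is caused by buoyancy.
\end{remark}

\begin{remark}
Sharpness refers to the class \eqref{S}, and the tensors in Theorem \ref{T3} are
specially constructed. We do not claim blow-up for the scalar choice
$\cS=(1+\rho)^{-\alpha}I$.
\end{remark}

\begin{remark}
For $\alpha>\frac13$, estimate \eqref{uneq} is contained in \cite{LPW}, with the
$L^2$ norm for $\rho$. No rate is given there for equal masses. The rate $1/t$ has a
precedent in the work of Cao and Winkler \cite{CW} on a model with one cell density.
\end{remark}

The proof of Theorem \ref{T1} compares powers of $B=1+\sup|\cS\nabla c|$, in the
spirit of the conditional estimates of Winkler \cite{W21}, which were applied to coral
fertilization in \cite{Liu}. Scaling gives $\rho\lesssim B^3$, $|u|\lesssim B$ and
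$|\nabla c|\lesssim B$, and this just fails to close when $\alpha=0$. The gain comes
from the mass of $\rho$, which bounds $u$ in the critical space $L^{3,\infty}$. A
solenoidal drift of this size leaves $c$ H\"older continuous with some exponent
$\gamma>0$, so that $|\nabla c|\lesssim B^{1-\gamma}$. H\"older estimates for critical
solenoidal drifts are known \cite{FV,NU,SSSZ}. We give a direct proof of the version
needed here, up to the Neumann boundary. It uses the moment and overlap estimates of
Nash \cite{Nash}, in a dual formulation as in Kiselev and Nazarov \cite{KN}.

Theorem \ref{T3} rests on the fact that this H\"older exponent can be arbitrarily
small. We design a collapsing positive density whose Stokes flow presses the level sets
of $c$ together, and then recover $\cS$ from the solution. Straining flows were used to
destroy continuity of a passive scalar by Silvestre, Vicol and Zlato\v s \cite{SVZ},
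and blow-up under a superlinear flux with a prescribed drift was studied in one
dimension by Bianchini and Leccese \cite{BL}. Here the flow has to be generated by a
positive density of finite mass, $\nabla c$ must not vanish where the density is
steered, and $\cS$ may not depend on time.

Section 2 collects preliminary facts. Section 3 deals with tensors vanishing on the
boundary and treats boundedness, large time behavior and blow-up in turn. Section 4
removes the boundary restriction.

\section{Preliminaries}

We start from the local theory in \cite[Lemma 2.1]{LPW}. It applies for every
$\alpha$, because a tensor satisfying \eqref{S} and \eqref{cut} below satisfies
\eqref{S} with any exponent.

\begin{lemma}\label{local}
Assume \eqref{S}, \eqref{data} and
\begin{equation}\label{cut}
\cS(x,\rho,c)=0\quad\text{whenever $x\in\partial\Omega$ or $\rho$ exceeds some fixed
number}.
\end{equation}
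Then \eqref{sys} has a classical solution on a maximal interval $[0,T_{max})$. If
$T_{max}<\infty$, the left-hand side of \eqref{bound} is unbounded on $(0,T_{max})$.
\end{lemma}

Integration and the maximum principle give the following; see \cite[Lemma 2.2]{LPW}.

\begin{lemma}\label{basic}
For any classical solution on $[0,T)$, the means $\overline\rho$ and $\overline m$ are
nonincreasing and their difference is constant. Moreover,
$m\le\|m_0\|_\infty$, $c\le\max\{\|m_0\|_\infty,\|c_0\|_\infty\}$, and
\[
\int_0^T\!\!\int_\Omega\rho m\le\|\rho_0\|_1,\qquad
2\int_0^T\!\!\int_\Omega|\nabla m|^2\le\|m_0\|_2^2 .
\]
\end{lemma}

\begin{lemma}\label{unique}
Classical solutions of \eqref{sys} are unique, whether or not \eqref{cut} holds.
\end{lemma}

\begin{proof}
Let $\tilde\rho,\tilde m,\tilde c,\tilde u$ be the differences of two solutions, and
let $E$ be the sum of their squared $L^2$ norms. On $(0,T')$ both solutions and their
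signal gradients are bounded. Hence the two fluxes $\rho\cS\nabla c$ differ by at most
$K(|\tilde\rho|+|\tilde c|+|\nabla\tilde c|)$. Testing each equation by the
corresponding difference produces no boundary terms and gives
\[
\frac d{dt}\big(\|\tilde\rho\|_2^2+\|\tilde m\|_2^2+\|\tilde u\|_2^2\big)
\le K\big(E+\|\nabla\tilde c\|_2^2\big),\qquad
\frac d{dt}\|\tilde c\|_2^2+\|\nabla\tilde c\|_2^2\le KE .
\]
A linear combination and Gronwall's lemma yield $E\equiv0$.
\end{proof}

Let $e^{\sigma\Delta}$ denote the Neumann heat semigroup and $\cP$ the Helmholtz
projection.

\begin{lemma}\label{semi}
There are $C,\lambda>0$ such that for $\sigma>0$ and $f\in L^2(\Omega;\R^3)$,
\begin{gather}
\|e^{-\sigma A}\cP f\|_\infty\le C\sigma^{-\frac34}e^{-\lambda\sigma}\|f\|_2,
\label{st1}\\
\|e^{-\sigma A}\cP f\|_2\le C\sigma^{-\frac34}\|f\|_1,\qquad
\|e^{-\sigma A}\cP f\|_\infty\le C\sigma^{-\frac32}\|f\|_1.\label{st2}
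\end{gather}
For $0<\sigma\le1$, $1\le p\le q\le\infty$, $0<\gamma\le1$, and vector fields $F$ with
$F\cdot\nu=0$ on $\partial\Omega$,
\begin{gather}
\|e^{\sigma\Delta}f\|_\infty\le C\sigma^{-\frac32}\|f\|_1,\qquad
\|e^{\sigma\Delta}\nabla\cdot F\|_\infty\le C\sigma^{-\frac78}\|F\|_4,\label{h1}\\
\|\nabla e^{\sigma\Delta}f\|_q\le C\sigma^{-\frac12-\frac32(\frac1p-\frac1q)}\|f\|_p,
\qquad
\|\nabla e^{\sigma\Delta}f\|_\infty\le C\sigma^{\frac{\gamma-1}2}
\|f\|_{C^{0,\gamma}(\Ob)}.\label{h2}
\end{gather}
\end{lemma}

\begin{proof}
Agmon's inequality and $H^2$ regularity give
$\|v\|_\infty\le C\|Av\|_2^{3/4}\|v\|_2^{1/4}$ on $D(A)$. Thus \eqref{st1} follows from
the spectral theorem. Duality and the semigroup property then give \eqref{st2}.
Estimates \eqref{h1} and \eqref{h2} are standard consequences of the Gaussian bounds
for the Neumann heat kernel and its gradient (cf.\ \cite[Lemma 1.3]{W10}). For the last
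one, subtract $f(x)$ before estimating the gradient at $x$.
\end{proof}

\begin{lemma}\label{geom}
There are $R_0,C>0$ such that the following holds for $x_1\in\Omega$ and $0<r\le R_0$.

{\rm(i)} With $D=\Omega\cap B_r(x_1)$, every $z\in H^1(D)$ satisfies
\[
\int_D\int_D|z(x)-z(\tilde x)|^2\,dx\,d\tilde x\le Cr^5\int_D|\nabla z|^2 .
\]

{\rm(ii)} There is $\omega\in C^2(\Ob)$ with $\partial_\nu\omega\ge0$ on
$\partial\Omega$ and
\[
|x-x_1|\le\omega\le C(r+|x-x_1|),\qquad|\nabla\omega|\le C,\qquad
|\Delta\omega|\le C/r .
\]
\end{lemma}

\begin{proof}
At small scales $\partial\Omega$ is a graph with small Lipschitz constant. Hence $D$ is
star-shaped with respect to a ball of radius $r/8$, and (i) is the Poincar\'e
inequality for such sets. For (ii), let $\omega_0=(r^2+|x-x_1|^2)^{1/2}$. The exterior
ball condition gives $(x-x_1)\cdot\nu(x)\ge-C_1|x-x_1|^2$ on $\partial\Omega$, so
$\partial_\nu\omega_0\ge-C_1\omega_0$. Fix a smooth $\psi\ge0$ with
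$\partial_\nu\psi\ge C_1$ and take $\omega=e^\psi\omega_0$.
\end{proof}

\section{Proof of the theorems when $\cS$ vanishes on $\partial\Omega$}

\subsection{Global boundedness}

In this subsection $(\rho,m,c,u)$ is the solution from Lemma \ref{local}, and $\mu$ is
any number with $\|\nabla\phi\|_\infty\|\rho_0\|_1\le\mu$. Constants $C$ depend only on
$\Omega$ and the exponents involved, and constants $C_\mu$ also on $\mu$. Constants $K$
may depend on $\phi$ and the initial data. In Lemmas \ref{split}--\ref{small} no
constant depends on $\cS$ or on time.

Write $u=u^\flat+u^\sharp$, where
\[
u^\sharp(t)=\int_0^te^{-\sigma A}\cP\big(\rho(t-\sigma)\nabla\phi\big)\,d\sigma .
\]

\begin{lemma}\label{split}
There is $K_0\ge1$ such that $\|u^\flat(t)\|_\infty\le K_0$. For all $r>0$ and
$t<T_{max}$ one can write $u^\sharp(t)=u_1+u_2$ with
\begin{equation}\label{spl}
\|u_1\|_2\le C\mu r^{\frac12},\qquad\|u_2\|_\infty\le C\mu r^{-1}.
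\end{equation}
Consequently $\|u^\sharp(t)\|_{L^{3,\infty}(\Omega)}\le C\mu$.
\end{lemma}

\begin{proof}
The function $u^\flat$ solves the Stokes system with datum $u_0$ and bounded force
$m\nabla\phi$. It is therefore bounded, by $D(A^\beta)\hookrightarrow L^\infty$ and
\eqref{st1}. Let $u_1$ and $u_2$ be the contributions of $\sigma<r^2$ and $\sigma>r^2$
to $u^\sharp$. Then \eqref{st2} gives \eqref{spl}. By Chebyshev's inequality
$|\{|u^\sharp|>2C\mu/r\}|\le r^3$ for all $r>0$, which is the last claim.
\end{proof}

For fixed $t_0\in(0,T_{max})$ we consider the adjoint problem
\begin{equation}\label{adj}
p_\sigma=\Delta p+u(\cdot,t_0-\sigma)\cdot\nabla p\quad\text{in }\Omega\times(0,t_0),
\qquad\partial_\nu p=0 .
\end{equation}
It preserves positivity and mass. The next lemma says that two solutions which start
close together remain close and come to overlap.

\begin{lemma}\label{overlap}
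There are $L\ge1$ and $\vartheta\in(0,1)$, depending only on $\Omega$ and $\mu$, and
$r_1\in(0,1)$, depending also on $K_0$, with the following property. Let $r\le r_1$ and
$x_1\in\Omega$. Let $p_1,p_2$ solve \eqref{adj}, their initial values being probability
densities in $C_0^\infty(\Omega\cap B_{2r}(x_1))$. Then
\begin{equation}\label{mom}
\int_\Omega|x-x_1|\,p_i(x,\sigma)\,dx\le Lr\qquad\text{for }\sigma\le\min\{2r^2,t_0\}.
\end{equation}
If $t_0>2r^2$, then $\int_\Omega\min\{p_1,p_2\}\ge\vartheta$ at some time
$\sigma\in[r^2,2r^2]$.
\end{lemma}

\begin{proof}
Take $r_1\le1/(2K_0)$. By Lemma \ref{split}, at each time $u$ is the sum of two fields
with
\begin{equation}\label{spl2}
\|u_1\|_2\le C_\mu r^{\frac12},\qquad\|u_2+u^\flat\|_\infty\le C_\mu r^{-1}.
\end{equation}
Solutions of \eqref{adj} satisfy $\frac d{d\sigma}\|p\|_2^2=-2\|\nabla p\|_2^2$. By
Nash's inequality, the evolution over a time $\sigma\le1$ therefore maps $L^1$ to $L^2$
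with norm at most $C\sigma^{-3/4}$, whatever $u$ is. The dual evolution is of the same
type, and hence
\begin{equation}\label{nash}
\|p_i(\sigma)\|_2\le C\sigma^{-\frac34},\qquad
\|p_i(\sigma)\|_\infty\le C_1\sigma^{-\frac32}\qquad(\sigma\le1).
\end{equation}
With $\omega$ from Lemma \ref{geom}, we obtain from \eqref{spl2} and \eqref{nash} that
\[
\frac d{d\sigma}\int_\Omega\omega p_i
=\int_\Omega p_i\Delta\omega-\int_{\partial\Omega}p_i\partial_\nu\omega
-\int_\Omega p_iu\cdot\nabla\omega
\le C_\mu\big(r^{-1}+r^{\frac12}\sigma^{-\frac34}\big).
\]
Since $\int_\Omega\omega p_i(0)\le Cr$, integration proves \eqref{mom}.

Now let $t_0>2r^2$. Decrease $r_1$ so that $2Lr_1\le R_0$, and put
$D=\Omega\cap B_{2Lr}(x_1)$. For $\sigma\in[r^2,2r^2]$ we have $\int_Dp_i\ge\frac12$ by
\eqref{mom}, and $p_i\le C_1r^{-3}$ by \eqref{nash}. Hence there is
$a=a(\Omega,\mu)\in(0,1)$ such that the sets
\[
E_i(\sigma)=\{x\in D:\ p_i(x,\sigma)\ge ar^{-3}\}
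\]
have measure at least $ar^3$.

For $\delta\in(0,a/2)$ let $z=\ln(1+r^3p_1/\delta)$. On $[r^2,2r^2]$ we have
$0\le z\le l_\delta:=\ln(1+C_1/\delta)$ and
\[
z_\sigma=\Delta z+|\nabla z|^2+u\cdot\nabla z,\qquad\partial_\nu z=0 .
\]
Let $0\le\zeta\le1$ be a cut-off function equal to $1$ on $B_{2Lr}(x_1)$, supported in
$B_{4Lr}(x_1)$, with $|\nabla\zeta|\le1/r$. By \eqref{spl2},
$\int_\Omega\zeta^2|u|^2\le C_\mu r$. Young's inequality thus gives
\[
\frac d{d\sigma}\int_\Omega\zeta^2z
\ge\frac12\int_\Omega\zeta^2|\nabla z|^2-4\int_\Omega|\nabla\zeta|^2
-\int_\Omega\zeta^2|u|^2\ge\frac12\int_D|\nabla z|^2-C_\mu r .
\]
Integrating, we find $\sigma\in[r^2,2r^2]$ at which
$\int_D|\nabla z|^2\le C_\mu r(1+l_\delta)$. At this time let
$N=\{x\in D:p_1\le\delta r^{-3}\}$. We have $z\le\ln2$ on $N$ and
$z\ge\ln(1+a/\delta)$ on $E_1$, so Lemma \ref{geom}(i) yields
\[
|N|\,ar^3\big(\ln(1+a/\delta)-\ln2\big)^2\le C_\mu r^6(1+l_\delta).
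\]
The squared logarithm grows faster than $l_\delta$ as $\delta\to0$. We can therefore
fix $\delta=\delta(\Omega,\mu)$ such that $|N|\le ar^3/2$. On $E_2\setminus N$ both
$p_1$ and $p_2$ are at least $\delta r^{-3}$. This proves the claim with
$\vartheta=a\delta/2$.
\end{proof}

\begin{lemma}\label{holder}
There are $\gamma=\gamma(\Omega,\mu)\in(0,1)$ and $K>0$ such that
\begin{equation}\label{hol}
\|c(t)\|_{C^{0,\gamma}(\Ob)}\le K\qquad\text{for all }t\in(0,T_{max}).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\gamma$ so small that $(1-\vartheta)^{1-\gamma}(2L)^\gamma\le1-\vartheta/2$.
Fix $T'<T_{max}$, and let $H<\infty$ be the supremum over $t\le T'$ of the
$\gamma$-H\"older seminorm of $c(t)$. Let $t_0\in(0,T']$ and $x_1,x_2\in\Omega$ with
$0<r=|x_1-x_2|\le r_1$. Take $p_1,p_2$ as in Lemma \ref{overlap} and put
\[
I(\sigma)=\int_\Omega c(t_0-\sigma)\,(p_1-p_2)(\sigma).
\]
The equations for $c$ and $p_i$ give $I'=\int_\Omega(c-m)(p_1-p_2)$, so $|I'|\le K$.

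If $t_0\le2r^2$, then \eqref{mom} and the Lipschitz continuity of $c_0$ show that
$|I(t_0)|\le Kr$. Thus $|I(0)|\le Kr$.

If $t_0>2r^2$, take the time $\sigma$ from Lemma \ref{overlap}. The functions
$\pi_\pm=(p_1-p_2)_\pm(\sigma)$ have a common mass $\kappa\le1-\vartheta$. If
$\kappa=0$, then $I(\sigma)=0$. Otherwise the measure
$d\pi=\kappa^{-1}\pi_+(x)\pi_-(\tilde x)\,dx\,d\tilde x$ has mass $\kappa$, and
$\int|x-\tilde x|\,d\pi\le2Lr$ by \eqref{mom}. H\"older's inequality gives
\[
|I(\sigma)|=\Big|\int\big(c(x,t_0-\sigma)-c(\tilde x,t_0-\sigma)\big)d\pi\Big|
\le H\kappa^{1-\gamma}(2Lr)^\gamma\le\Big(1-\frac\vartheta2\Big)Hr^\gamma .
\]

In both cases, letting $p_i(0)$ concentrate at $x_i$ we arrive at
\[
|c(x_1,t_0)-c(x_2,t_0)|\le\big((1-\tfrac\vartheta2)H+K\big)r^\gamma .
\]
Since $c$ is bounded, this also holds for $r>r_1$ with a larger $K$. Hence
$H\le2K/\vartheta$, independently of $T'$.
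\end{proof}

For small $\mu$ the exponent can be taken close to $1$. The proof is an endpoint
estimate in weak Lebesgue spaces, of the kind used by Yamazaki \cite{Y} for the
Navier--Stokes equations.

\begin{lemma}\label{small}
For each $\gamma\in(0,1)$ there is $\mu_\gamma=\mu_\gamma(\Omega)>0$ such that
\eqref{hol} holds whenever $\mu\le\mu_\gamma$.
\end{lemma}

\begin{proof}
Fix $q>3$ with $1-\frac3q>\gamma$, and let $\frac1p=\frac13+\frac1q$. For $T'<T_{max}$
put $X=\sup_{t<T'}\|\nabla c(t)\|_{L^{q,\infty}}$. Given $h\in(0,1]$ and $t<T'$, set
$h'=\min\{h,t\}$. Then
\begin{equation}\label{duh}
\nabla c(t)=\nabla e^{h'\Delta}c(t-h')
+\int_0^{h'}\nabla e^{\sigma\Delta}(m-c-u\cdot\nabla c)(t-\sigma)\,d\sigma .
\end{equation}
By \eqref{h2}, the first term and the contribution of $m-c$ are at most $Kh^{-1/2}$ in
$L^\infty$. (If $t\le h$, we use that $c_0$ is Lipschitz.) By \eqref{h2} and real
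interpolation, the contribution of $u^\flat\cdot\nabla c$ is at most $CK_0h^{1/2}X$ in
$L^{q,\infty}$.

The function $g=u^\sharp\cdot\nabla c$ satisfies $\|g\|_{L^{p,\infty}}\le C\mu X$.
Interpolating once more, we get
\[
\|\nabla e^{\sigma\Delta}g\|_3\le C\mu X\sigma^{-\frac12-\frac3{2q}},\qquad
\|\nabla e^{\sigma\Delta}g\|_\infty\le C\mu X\sigma^{-1-\frac3{2q}} .
\]
Let $I$ be the contribution of $g$ to \eqref{duh}, and split its integral at
$\sigma=r^2$. The first part is at most $C\mu Xr^{1-3/q}$ in $L^3$, and the second is
at most $C\mu Xr^{-3/q}$ in $L^\infty$. Hence $|\{|I|>2C\mu Xr^{-3/q}\}|\le r^3$ for
all $r>0$, that is, $\|I\|_{L^{q,\infty}}\le C\mu X$. Altogether,
\[
X\le Kh^{-\frac12}+C\big(K_0h^{\frac12}+\mu\big)X .
\]
If $C\mu\le\frac14$, a small $h$ gives $X\le K$. Morrey's embedding then yields
\eqref{hol}.
\end{proof}

Call $\gamma\in(0,1)$ \emph{admissible for} $\mu$ if, for all $\phi$ and all data with
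$\|\nabla\phi\|_\infty\|\rho_0\|_1\le\mu$, estimate \eqref{hol} holds with a constant
independent of the tensor in Lemma \ref{local}. Define
\[
k_\Omega(\mu)=\tfrac13\sup\{\gamma:\ \gamma\text{ is admissible for }\mu\}.
\]
This function is nonincreasing. It is positive by Lemma \ref{holder}, and it tends to
$\frac13$ as $\mu\to0$ by Lemma \ref{small}.

\begin{proposition}\label{P1}
Assume \eqref{S}, \eqref{data}, \eqref{cond} and \eqref{cut}. Then $T_{max}=\infty$,
and \eqref{bound} holds with a constant that depends on $\cS$ only through $C_S$ and
$\alpha$.
\end{proposition}

\begin{proof}
Let $k=\max\{-\alpha,0\}$, and choose an admissible $\gamma>3k$. Fix $T'<T_{max}$ and
put
\[
B=1+\sup_{t<T'}\|\cS\nabla c\|_\infty,\qquad M=\sup_{t<T'}\|\rho\|_\infty,\qquad
G=\sup_{t<T'}\|\nabla c\|_\infty .
\]
Testing the first equation by $\rho$ gives
$\frac d{dt}\|\rho\|_2^2+\|\nabla\rho\|_2^2\le B^2\|\rho\|_2^2$. Nash's inequality and
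the mass bound give $2B^2\|\rho\|_2^2\le\|\nabla\rho\|_2^2+KB^5$. Consequently
$\|\rho\|_2^2\le KB^3$ on $(0,T')$.

In the integral defining $u^\sharp$, we use \eqref{st1} for $\sigma<B^{-2}$ and
\eqref{st2} for $\sigma>B^{-2}$. This shows that
\[
\|u\|_\infty\le K_0+KB^{-\frac12}B^{\frac32}+KB\le KB .
\]
Next we apply the variation-of-constants formula to $\rho$ on $((t-B^{-2})_+,t)$ and
drop the term $-\rho m$. Since $\|\rho(u+\cS\nabla c)\|_4\le KBM^{3/4}$, estimate
\eqref{h1} yields $M\le KB^3+KB^{3/4}M^{3/4}$. Hence $M\le KB^3$.

By \eqref{duh}, \eqref{h2} and \eqref{hol}, there is $K_1\ge1$ such that
\[
G\le K_1h^{\frac{\gamma-1}2}+K_1h^{\frac12}BG\qquad\text{for all }h\in(0,1].
\]
The choice $h=(2K_1B)^{-2}$ gives $G\le KB^{1-\gamma}$. Now \eqref{S} implies
\[
B\le1+C_S(1+M)^kG\le1+KB^{1+3k-\gamma}.
\]
The last exponent is less than $1$. Thus $B$, $M$ and $G$ are bounded independently of
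$T'$. Finally,
\[
\|A^\beta u(t)\|_2\le\|A^\beta u_0\|_2
+K\int_0^\infty\sigma^{-\beta}e^{-\lambda\sigma}d\sigma ,
\]
and Lemma \ref{local} shows that $T_{max}=\infty$.
\end{proof}

\subsection{Large time behavior}

The argument here refines the $L^2$ method of \cite[Section 3.2]{LPW}. It makes no use
of \eqref{cut}.

\begin{proposition}\label{P2}
Every global classical solution satisfying \eqref{data} and \eqref{bound} has the
properties \eqref{osc}--\eqref{eq}.
\end{proposition}

\begin{proof}
Let $X$, $Y$, $Z$ be the squared $L^2$ norms of $\rho-\overline\rho$,
$m-\overline m$, $c-\overline c$. Let $\lambda_1$ be the first positive Neumann
eigenvalue of $-\Delta$. From
$\rho m=(\rho-\overline\rho)m+\overline\rho(m-\overline m)+\overline\rho\,\overline m$
we get $-\int_\Omega(\rho-\overline\rho)\rho m\le\overline\rho\sqrt{XY}$. In the same
way $-\int_\Omega(m-\overline m)\rho m\le\overline m\sqrt{XY}$. Testing the equations
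and using the inequalities of Young and Poincar\'e, we obtain
\begin{align}
X'+\tfrac{\lambda_1}2X&\le K_1\|\rho\|_\infty^2\big(\|\nabla c\|_2^2+Y\big),\label{X}\\
Y'+\lambda_1Y&\le\lambda_1^{-1}\overline m^2X,\label{Y}\\
Z'+Z+2\|\nabla c\|_2^2&\le Y,\label{Z}\\
\tfrac d{dt}\|u\|_2^2+\|\nabla u\|_2^2&\le K(X+Y).\label{U}
\end{align}
By \eqref{bound} and the H\"older estimate for divergence-form equations with bounded
flux \cite{LSU}, all four components are bounded in some $C^{0,\theta}(\Ob)$ for
$t\ge1$. By interpolation, decay in $L^2$ thus implies decay in $L^\infty$, and an
exponential rate remains exponential.

Lemma \ref{basic} shows that $Y$ is integrable over $(0,\infty)$. By \eqref{Z}, so is
$\|\nabla c\|_2^2$. By \eqref{X}, $X$ is integrable and tends to $0$. Since
\begin{equation}\label{cov}
\Big|\int_\Omega\rho m-|\Omega|\,\overline\rho\,\overline m\Big|\le\sqrt{XY},
\end{equation}
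the product $\overline\rho\,\overline m$ is integrable as well. Its factors are
monotone and have constant difference. Hence $\overline\rho\to\rho_\infty$,
$\overline m\to m_\infty$ and $\|\rho\|_\infty\to\rho_\infty$.

As $\rho_\infty m_\infty=0$, we can choose $a>\rho_\infty$ and $b>m_\infty$ with
$12K_1a^2b^2\le\lambda_1^3$. For large $t$, \eqref{X}--\eqref{Z} give
\[
\frac d{dt}\Big(\frac X{K_1a^2}+\frac{3Y}{\lambda_1}+Z\Big)
\le-\frac{\lambda_1X}{4K_1a^2}-Y-Z .
\]
So $X,Y,Z$ decay exponentially, and by \eqref{U} so does $\|u\|_2$. This proves
\eqref{osc}.

Let $y=\overline\rho-\rho_\infty=\overline m-m_\infty\ge0$. By \eqref{cov},
\[
y'=-y(y+\rho_\infty+m_\infty)+O(e^{-\delta t}).
\]
If the masses differ, $y$ decays exponentially. If they agree, then $y(0)>0$ and
$y'\ge-\|\rho\|_\infty y$ with $\|\rho\|_\infty\to0$. Therefore
$y\ge K^{-1}e^{-\delta t/4}$, so that $(1/y)'=1+O(e^{-\delta t/2})$ and
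$y=t^{-1}+O(t^{-2})$. In both cases the equation
$\overline c\,'+\overline c=\overline m$ gives the corresponding behavior of
$\overline c$. Together with \eqref{osc}, this proves \eqref{uneq} and \eqref{eq}.
\end{proof}

\subsection{Finite-time blow-up}

We now prove Theorem \ref{T3}; the notation of this subsection is independent of the
previous two. We may assume that $x_0=0$. Put $B_j=\{|x|<jr_0\}$, where $r_0$ is so
small that $\overline{B_5}\subset\Omega$. Fix
\[
\gamma\in(0,\tfrac15],\qquad a=\tfrac12-\gamma,\qquad\iota=\tfrac\gamma{21},\qquad
\Sigma=\operatorname{diag}(\tfrac12,\tfrac12,-1).
\]
The flow is constructed first and depends only on $\gamma$ and $r_0$. After that we
choose a small time scale $\eps$, and last a small initial egg density $\delta$.

\subsubsection{A collapsing flow driven by a positive density}

Write $x=(x',x_3)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. For a smooth function $f$ of
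$(|x'|^2,x_3)$, define the solenoidal field
\[
\cV f=\operatorname{curl}(f\,e_3\times x)
=\big(-x'\partial_3f,\ 2f+x'\cdot\nabla'f\big).
\]
If $f$ is supported in a ball centered at the origin, then so are the smooth functions
\[
\Pi f=-\int_{|x'|}^\infty r\,\partial_3f(r,0,x_3)\,dr,\qquad
\cW f=\nabla\cdot(fx',\Pi f).
\]
Direct differentiation gives
\begin{equation}\label{VW}
\cV f=(\cW f)e_3-\nabla\Pi f .
\end{equation}
For radial $f$ of arbitrary support one has instead
\begin{equation}\label{Vrad}
\cV f=(3f+x\cdot\nabla f)e_3-\nabla(x_3f).
\end{equation}
The operator $\cV$ commutes with translations along the $x_3$-axis.

Our profile has two parts. The first is a smoothed Stokeslet. Fix a smooth concave
nondecreasing function $h$ with $h(r)=r$ on $[0,1]$ and $h=2$ on $[3,\infty)$, and set
\[
W_0(y)=\frac{h(|y|)}{|y|},\qquad g_0(y)=\int_0^1r^2W_0(ry)\,dr,\qquad V_0=\cV g_0 .
\]
Then $3g_0+y\cdot\nabla g_0=W_0$, and $V_0=\frac23e_3$ for $|y|\le1$. For $|y|\ge3$ we
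have $g_0=|y|^{-1}+\text{const}\,|y|^{-3}$.

The second part is a strain which is cut off very slowly. Let $b\in(0,\frac38]$ and
$\eta,\ell\in(0,\frac12]$. Fix a radial cut-off function $0\le\zeta_0\le1$, equal to
$1$ on $\{|\xi|\le\frac14\}$ and supported in $\{|\xi|<\frac12\}$. Put
\begin{gather*}
y_*=-\tfrac{4b}3e_3,\qquad\xi=y-y_*,\qquad
\chi=\zeta_0(\xi)\Big(1+\frac{|\xi|^2}{\ell^2}\Big)^{-\eta},\qquad
\varpi=\frac{|\xi|^2}{\langle\xi\rangle^4},\\
g_1=-\tfrac a2\xi_3\chi,\qquad V_1=\cV g_1,\qquad W_1=\cW g_1,
\end{gather*}
where the operators act in the variable $\xi$. The functions $g_1,V_1,W_1$ are
supported in $\{|\xi|\le\frac12\}\subset\{|y|\le1\}$. Finally, as functions of $y$, let
\[
g=bg_0+g_1,\qquad V=\cV g=bV_0+V_1,\qquad W=bW_0+W_1 .
\]
Note that $V(y_*)=-y_*/2$ and $|V|\le C\langle y\rangle^{-1}$.

\begin{lemma}\label{profile}
One can choose $b,\eta,\ell$ such that, on $\R^3$,
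\begin{align}
|\nabla V-a\chi\Sigma|&\le\iota(\chi+\varpi),\label{p1}\\
\xi\cdot(\tfrac y2+V)&\ge\tfrac\gamma2|\xi|^2,\label{p2}\\
V\cdot(q,1)&\ge\frac b{8\langle y\rangle}\qquad
\text{for all }q\in\R^2\text{ with }|q|\le1,\label{p3}
\end{align}
and such that for all small $\eps>0$ the function
$N_\eps=\frac12(W+y\cdot\nabla W)-\eps\Delta W$ is nonnegative, positive for $|y|\le1$,
and zero for $|y|\ge3$.
\end{lemma}

\begin{proof}
In this proof $C$ does not depend on $b,\eta,\ell$. We first take $b$ and $\eta$ small
in terms of $\gamma$. Then we take $\ell$ so small that $\ell^{2\eta}$ is small in
terms of $\gamma$ and $b$.

Differentiating $\chi$, and using that $\varpi$ is bounded below on the support of
$\nabla\zeta_0$, we find
\[
e:=|\xi||\nabla\chi|+|\xi|^2|\nabla^2\chi|\le C(\eta\chi+\ell^{2\eta}\varpi).
\]
By the definition of $\cV$,
\[
|V_1-a\chi\Sigma\xi|\le Ce|\xi|,\qquad|\nabla V_1-a\chi\Sigma|\le Ce .
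\]
Since $V_0$ is constant on $\{|\xi|\le\frac12\}$, we also have
$|\nabla V_0|\le C\varpi$ and $|V_0-\frac23e_3|\le C|\xi|$. This gives \eqref{p1}.
Moreover $\frac y2+V=\frac\xi2+b(V_0-\frac23e_3)+V_1$, so that
\[
\xi\cdot(\tfrac y2+V)\ge\big(\tfrac12-a-C(b+\eta+\ell^{2\eta})\big)|\xi|^2 .
\]
This gives \eqref{p2}.

As $\chi$ is radial in $\xi$, one computes
$\Pi(\xi_3\chi)=\xi_3^2\chi-\int_{|\xi|}^\infty r\chi(r)\,dr$, and hence
\[
W_1=-\tfrac a2\xi_3(5\chi+\xi\cdot\nabla\chi).
\]
For $|\xi|\le\frac12$ we have $|\xi|(1+|\xi|^2/\ell^2)^{-\eta}\le\ell^{2\eta}$. For
small $\eta$ it follows that
\begin{equation}\label{W1}
|V_1|+|W_1|+|\xi||\nabla W_1|\le C\ell^{2\eta},\qquad
\partial_3W_1\le-\tfrac{5a}2\chi+Ce\le C\ell^{2\eta}.
\end{equation}

By \eqref{Vrad},
\[
V_0=(W_0-g_0)e_3+(3g_0-W_0)\frac{y_3y}{|y|^2}.
\]
Since $W_0$ is radially nonincreasing and $|y|W_0$ is nondecreasing, we have
$\frac13W_0\le g_0\le\frac12W_0$. Thus the vertical component of $V_0$ is at least
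$\frac12W_0$, and its horizontal part has length at most $\frac14W_0$. Together with
$W_0\ge\langle y\rangle^{-1}$ and \eqref{W1}, this proves \eqref{p3}.

For $|y|\ge1$ we have $N_\eps=b(\frac12h'-\eps h''/|y|)\ge0$, which vanishes for
$|y|\ge3$. For $|y|\le1$ we write
$y\cdot\nabla W_1=\xi\cdot\nabla W_1-\frac{4b}3\partial_3W_1$. Then \eqref{W1} gives
$N_\eps\ge\frac b2-C\ell^{2\eta}-\eps\|\Delta W_1\|_{L^\infty}$, which is positive for
small $\eps$.
\end{proof}

From now on $b,\eta,\ell$ are fixed. For $s\in[-1,0)$ we use the variables
\[
\sigma=-s,\qquad y=\frac x{\sqrt\sigma},\qquad
d=(|x|^2+\sigma)^{\frac12}=\sqrt\sigma\,\langle y\rangle .
\]
A function of $(x,s)$ is called \emph{regular} if it is $C^\infty$ up to $s=0$ away
from the point $(0,0)$. Constants $C$ do not depend on $\eps$ or $\delta$. Constants
$K$ may depend on $\eps$, but not on $\delta$. Take a radial
$\zeta_1\in C_0^\infty(B_2)$ with $\zeta_1=1$ on $B_1$, and define
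\[
f=\zeta_1(x)\big(\sigma^{-\frac12}g(y)+d^{\gamma-1}\big),\qquad v=\cV f,\qquad
n=\eps^{-2}(\partial_s-\eps\Delta)\cW f .
\]
The term $d^{\gamma-1}$ gives the density $n$ an integrable singular tail. We have
$n=\nabla\cdot J_0$ with $J_0=\eps^{-2}(\partial_s-\eps\Delta)(fx',\Pi f)$.

\begin{lemma}\label{flow}
The functions $v,n,J_0$ are regular and supported in $B_2$. On $\Ob\times[-1,0)$, the
remainder $v_r=v-\sigma^{-1/2}V(y)$ and the field $v$ satisfy
\begin{equation}\label{vr}
|v_r|+d|\nabla v_r|\le Cd^{\gamma-1},\qquad|v|+d^2|\nabla^2v|\le Cd^{-1}.
\end{equation}
If $\eps$ is small, then
\begin{gather}
K^{-1}d^{\gamma-3}-K\le n-\eps^{-2}\sigma^{-\frac32}N_\eps(y)\le Kd^{\gamma-3},
\label{n1}\\
|\partial_sJ_0|+|\nabla n|+d^{-1}|n|\le Kd^{-4}.\label{n2}
\end{gather}
\end{lemma}

\begin{proof}
For $|x|\ge3\sqrt\sigma$ we have
$\sigma^{-1/2}g(y)=b|x|^{-1}+\text{const}\,\sigma|x|^{-3}$. Hence $f$ is regular. So is
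$\Pi f$, because the ray of integration starting from a point $x\ne0$ avoids the
origin.

Suppose a regular function is homogeneous of degree $j$ under
$(x,s)\mapsto(rx,r^2s)$. Then it is $O(d^j)$, each space derivative lowers the degree
by one, and each time derivative lowers it by two. In $B_1$ we have
$v_r=\cV(d^{\gamma-1})$, so \eqref{vr} follows.

By \eqref{VW} and \eqref{Vrad}, in $B_1$ we also have
$v=(\sigma^{-1/2}W(y)+w_2)e_3-\nabla\Pi^\flat$, where
\[
w_2=(2+\gamma)d^{\gamma-1}+(1-\gamma)\sigma d^{\gamma-3},\qquad
\Pi^\flat=by_3g_0(y)+(\Pi g_1)(\xi)+x_3d^{\gamma-1}.
\]
Comparison with \eqref{VW} gives
\[
\nabla(\Pi f-\Pi^\flat)=\big(\cW f-\sigma^{-\frac12}W(y)-w_2\big)e_3
\qquad\text{in }B_1 .
\]
Thus the regular function $\Pi f-\Pi^\flat$ is independent of $x'$ in $B_1$, and so it
is smooth at $(0,0)$ too. Near $(0,0)$, the field $(fx',\Pi f)$ is therefore a smooth
field plus homogeneous terms of degrees $0$ and $\gamma$. This proves \eqref{n2}.

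It also follows that, near $(0,0)$,
\[
\eps^2n=\sigma^{-\frac32}N_\eps(y)+(\partial_s-\eps\Delta)w_2+\text{a smooth function}.
\]
Here $|\Delta w_2|\le Cd^{\gamma-3}$, while
\[
\partial_sw_2=\tfrac{\gamma(1-\gamma)}2d^{\gamma-3}
+\tfrac{(1-\gamma)(3-\gamma)}2\sigma d^{\gamma-5}.
\]
This proves \eqref{n1} for small $\eps$.
\end{proof}

\subsubsection{Steepening of the signal}

The next lemma is the main step. It shows that the flow makes the gradient of a
transported scalar almost as large as $d^{-1}$, at every point of $B_4$.

\begin{lemma}\label{steep}
There are $\tau\in(0,1)$ and $\eps_0,\delta_0,d_0,C>0$ with the following property. Let
$0<\eps\le\eps_0$, and let $H\in C^\infty(\overline{B_4}\times[-\tau,0))$ solve
\[
H_s+v\cdot\nabla H=\eps\Delta H+E,\qquad\text{where }|\nabla E|+|\nabla^2E|\le\delta_0 .
\]
Assume that $|\nabla H-e_3|+|\nabla^2H|\le\delta_0$ on the parabolic boundary. Then
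\[
\partial_3H\ge C^{-1}d^{4\gamma-1}\quad\text{in }B_4\times[-\tau,0),\qquad
H_s\le E\quad\text{wherever }d\le d_0 .
\]
\end{lemma}

\begin{proof}
We control the direction of $\nabla H$, the relative size of $\nabla^2H$, and the size
of $\partial_3H$ simultaneously, by three barriers. Put $\cT=\partial_s+v\cdot\nabla$
and $\cL=\cT-\eps\Delta$.

\emph{Step 1: weights.} Let $\theta=|\xi|^2/\langle\xi\rangle^2$. As a function of $x$
it satisfies $d|\nabla\theta|+d^2|\nabla^2\theta|\le C$. By \eqref{vr} and
$d\ge\sqrt\sigma$, we can fix $C_1\ge1/\iota$ such that
\[
|\nabla v_r|+|v_r||\nabla\theta|+|v_r|/d\le\iota C_1\sigma^{\frac\gamma2-1}.
\]
Define $\tau$ by $4C_1\tau^{\gamma/2}=1$. On $\overline{B_4}\times[-\tau,0)$ put
\[
\psi=\frac\varpi\sigma+C_1\sigma^{\frac\gamma2-1},\qquad
\omega=\iota\Big(\frac\chi\sigma+\psi\Big),\qquad
\Theta=\theta+1-4C_1\sigma^{\frac\gamma2}\in[0,2].
\]
We have $\omega\ge1$. We also have $\omega\ge C^{-1}d^{-2}$, because
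$\chi+\varpi\ge C^{-1}\langle y\rangle^{-2}$. Since
\[
\cT\theta=\frac{2\xi\cdot(\frac y2+V)}{\sigma\langle\xi\rangle^4}+v_r\cdot\nabla\theta ,
\]
estimates \eqref{p1} and \eqref{p2} give
\begin{equation}\label{w1}
\Big|\nabla v-\frac{a\chi}\sigma\Sigma\Big|\le\omega,\qquad\cT\Theta\ge\gamma\psi .
\end{equation}
Next,
\[
-\cT\ln d=\frac1\sigma\cdot\frac{\frac12-y\cdot V}{\langle y\rangle^2}
-\frac{x\cdot v_r}{d^2}.
\]
The function $(\frac12-y\cdot V)\langle y\rangle^{-2}-\frac12\chi$ is continuous,
vanishes at $y_*$, and is $O(|y|^{-2})$ at infinity. Its modulus is therefore at most
$\iota\chi$ near $y_*$ and at most $C\varpi$ elsewhere. Hence, for some $C_2>0$,
\begin{equation}\label{w2}
\Big|-\cT\ln d-\frac\chi{2\sigma}\Big|\le\frac{\iota\chi}\sigma+C_2\psi .
\end{equation}

\emph{Step 2: barriers.} With $M=(C_2+1)/\gamma$, let
\[
\kappa=\frac{1+\Theta}3\in[\tfrac13,1],\qquad\Lambda=\Lambda_0\frac{e^{M\Theta}}d,
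\qquad\Gamma=\Gamma_0\big(e^{M\Theta}d\big)^{4\gamma-1}.
\]
By \eqref{w1} and \eqref{w2},
\[
\cT\ln\Lambda\ge\Big(\frac12-\iota\Big)\frac\chi\sigma+\psi,\qquad
\cT\ln\Gamma\le(1-4\gamma)\Big[\Big(\frac12+\iota\Big)\frac\chi\sigma-\psi\Big].
\]
Recalling that $a=\frac12-\gamma$, $\gamma=21\iota$ and $1-4\gamma\ge\gamma$, we obtain
\begin{equation}\label{bar}
\cT\kappa\ge7\iota\psi,\qquad
\cT\Lambda\ge\Big(\frac{a\chi}\sigma+20\omega\Big)\Lambda,\qquad
\cT\Gamma\le\Big(\frac{a\chi}\sigma-20\omega\Big)\Gamma .
\end{equation}
By \eqref{vr} we can fix $\Lambda_0$ so large that $2|\nabla^2v|+1\le\omega\Lambda$.
Fix $\Gamma_0>0$ so small that $\Gamma\le\frac12$ on the parabolic boundary.

Each $\Phi\in\{\kappa,\Lambda,\Gamma\}$ satisfies
$d|\nabla\Phi|+d^2|\Delta\Phi|\le C\Phi$. So for small $\eps_0$,
\begin{equation}\label{diff}
\eps|\Delta\Phi|+2\eps\Lambda|\nabla\Phi|\le\tfrac12\omega\Phi,\qquad
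2\eps\Lambda\le\frac b{16d}.
\end{equation}
Write
\[
G=\partial_3H,\qquad q=\nabla'H/G,\qquad Q=\nabla^2H/G ,
\]
and measure $Q$ in the Frobenius norm. Since $\inf\Gamma$ and $\inf\Lambda$ are
positive, we can fix $0<\delta_0\le\inf\Gamma$ so small that
\begin{equation}\label{strict}
G>\Gamma,\qquad|q|<\kappa,\qquad|Q|<\Lambda
\end{equation}
on the parabolic boundary.

\emph{Step 3: the inequalities \eqref{strict} persist.} Otherwise there are a first
time and a point of $B_4$ at which one of them becomes an equality. Up to that time all
three hold in the non-strict sense. In particular $|\nabla H|\le2G$ and
$|\nabla E|+|\nabla^2E|\le G$. Differentiating the equation, we find
\begin{align*}
\cL\partial_iH&=-\partial_iv\cdot\nabla H+\partial_iE,\\
\cL\partial_{ij}H&=-\partial_iv\cdot\nabla\partial_jH-\partial_jv\cdot\nabla\partial_iH
-\partial_{ij}v\cdot\nabla H+\partial_{ij}E .
\end{align*}
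Let $\cL'=\cL-2\eps\nabla\ln G\cdot\nabla$, and note that
$|\nabla\ln G|\le|Q|\le\Lambda$. The quotient rule reads
$\cL'(U/G)=(\cL U)/G-(U/G)(\cL G)/G$. Using \eqref{w1}, we get
\begin{align}
\Big|\frac{\cL G}G-\frac{a\chi}\sigma\Big|&\le3\omega,\label{eG}\\
\Big|\cL'q+\frac{3a\chi}{2\sigma}q\Big|&\le6\omega,\label{eq1}\\
Q:\cL'Q&\le\Big(\frac{a\chi}\sigma+5\omega\Big)|Q|^2+\omega\Lambda|Q|.\label{eQ}
\end{align}
In \eqref{eQ}, the two terms containing $\nabla v$ contribute at most
$2(a\chi/\sigma+\omega)|Q|^2$. The term containing $\cL G$ contributes at most
$(-a\chi/\sigma+3\omega)|Q|^2$.

Suppose that $G=\Gamma$ at the point in question. Then $\cL G\le\cL\Gamma$ there. By
\eqref{bar} and \eqref{diff} we have $\cL\Gamma\le(a\chi/\sigma-19\omega)G$, contrary
to \eqref{eG}.

Suppose that $|q|=\kappa$, and let $\hat q$ be the value of $q/|q|$ at that point. The
function $\hat q\cdot q-\kappa$ is nonpositive up to that time and vanishes at the
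point. Hence $\hat q\cdot\cL'q\ge\cL'\kappa$ there. Since $\kappa\ge\frac13$ and
$\frac a2\ge7\iota$, estimate \eqref{eq1} gives
\[
-7\iota\frac\chi\sigma+6\omega\ge7\iota\psi-\frac\omega2 .
\]
This says $\frac{13}2\omega\ge7\omega$, which is false.

Suppose that $|Q|=\Lambda$. In the same way, \eqref{eQ} gives
$(a\chi/\sigma+6\omega)\Lambda\ge\cL'\Lambda\ge(a\chi/\sigma+19\omega)\Lambda$, which
is false too.

Thus \eqref{strict} holds everywhere, and the lower bound for $\partial_3H$ follows.
Finally, \eqref{p3}, \eqref{vr} and \eqref{diff} give
\[
H_s-E=-v\cdot\nabla H+\eps\Delta H
\le-G\Big(\frac b{8d}-Cd^{\gamma-1}-\frac b{16d}\Big),
\]
and the right-hand side is negative for small $d$.
\end{proof}

\subsubsection{Construction of the solution and of the tensor}

We return to the original time by setting
\[
T=\eps\tau,\qquad s=\frac{t-T}\eps,\qquad u=\eps^{-1}v .
\]
All the functions above are now regarded as functions of $(x,t)$, with singular point
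$(0,T)$. Fix $\phi\in C_0^\infty(B_3)$ with $\phi=x_3$ on $B_2$. Fix
$\zeta_2\in C_0^\infty(B_4)$ with $0\le\zeta_2\le1$ and $\zeta_2=1$ on $B_3$. By
\eqref{n1} and $N_\eps\ge0$, there is a constant $K_*$ such that
$K_*+n-2\ge K^{-1}d^{\gamma-3}$. We seek $\rho$ in the form
\begin{equation}\label{rho}
\rho=K_*+m+Z,\qquad Z=n-2\zeta_2(m-\widehat m),\qquad
\widehat m(t)=\frac{\int_\Omega\zeta_2m(t)}{\int_\Omega\zeta_2}.
\end{equation}

\begin{lemma}\label{egg}
For $\delta\in(0,\frac12]$, the problem
\[
m_t+u\cdot\nabla m=\Delta m-\rho m,\qquad\partial_\nu m=0,\qquad m(\cdot,0)=\delta,
\]
with $\rho$ given by \eqref{rho}, has a classical solution on $[0,T)$. It satisfies
$0\le m\le\delta$ and
\begin{equation}\label{low}
\rho\ge K^{-1}d^{\gamma-3}.
\end{equation}
Moreover $m\in C^\infty(\overline{B_5}\times[0,T])$, and on this set each derivative of
$m$ is $O(\delta)$.
\end{lemma}

\begin{proof}
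The nonlinearity is locally Lipschitz on $C^0(\Ob)$, and the coefficients are smooth
for $t<T$. So a nonnegative local solution exists. As long as $m\le1$, the choice of
$K_*$ gives \eqref{low}, and then $m\le\delta$ by the maximum principle. The solution
therefore exists on $[0,T)$.

For each $j\in\mathbb N$ we have
$|(\partial_t+u\cdot\nabla-\Delta)d^j|\le K_jd^{j-2}$. Since $\gamma-3<-2$, it follows
from \eqref{low} that $e^{\lambda_jt}d^j$ is a supersolution for
$\partial_t+u\cdot\nabla-\Delta+\rho$ when $\lambda_j$ is large. Comparison in $B_5$
gives
\[
m\le K_j\delta\,d^j\qquad\text{for every }j .
\]

On the other hand, every derivative of $u$ and $n$ is bounded by some negative power of
$d$. We apply interior $L^p$ estimates, and then Schauder estimates repeatedly, on
backward parabolic cylinders whose radius is a small multiple of $d^2$. The cylinders
are cut off at $t=0$, where $m$ is constant. Each step loses only a fixed power of $d$.
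The regularity of the terms $m$ and $\widehat m$ in the coefficient $\rho$ comes from
the preceding step, since $\operatorname{supp}\zeta_2\subset B_4$. Hence every
derivative of $m$ is $O(\delta d^j)$ on $\overline{B_5}\times[0,T)$ for every $j$,
which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Given $\alpha<0$, choose $\gamma\in(0,\frac15]$ with
$\frac{5\gamma}{3-\gamma}\le-\alpha$. The egg equation holds by Lemma \ref{egg}. We
treat the other three equations in turn.

\emph{The fluid.} By \eqref{rho}, $\rho+m=K_*+2\widehat m+n$ on
$B_3\supset\operatorname{supp}\nabla\phi$. Also $\nabla\phi=e_3$ on the support of $n$.
Thus
\[
(\rho+m)\nabla\phi=ne_3+\nabla\big((K_*+2\widehat m)\phi\big).
\]
Since $u_t-\Delta u=\eps^{-2}(\partial_s-\eps\Delta)v$, identity \eqref{VW} shows that
$u$ solves the Stokes system in \eqref{sys}, with
\[
P=(K_*+2\widehat m)\phi+\eps^{-2}(\partial_s-\eps\Delta)\Pi f .
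\]

\emph{The signal.} Fix $H_0\in C_0^\infty(\Omega)$ with $H_0=x_3$ on $B_5$. Let $H$ be
the bounded solution of
\[
H_t+u\cdot\nabla H=\Delta H+e^tm,\qquad\partial_\nu H=0,\qquad H(\cdot,0)=H_0 .
\]
Write $H=H_1+H_2$, where $H_1$ solves the same problem without the source.

In the annulus $B_5\setminus\overline{B_2}$, the function $H_1-x_3$ solves the heat
equation, vanishes at $t=0$, and is bounded by $2\|H_0\|_\infty$. Extend it by zero to
$t<0$. Interior estimates then bound all its space-time derivatives on $\partial B_4$,
independently of $\eps$. Integrating in time, we get
$|\nabla H_1-e_3|+|\nabla^2H_1|\le CT\le C\eps$ on $\partial B_4$. We now fix
$\eps\le\eps_0$ so small that Lemmas \ref{profile} and \ref{flow} apply and
$C\eps\le\delta_0/2$.

By the maximum principle, Lemma \ref{egg} and interior estimates, the derivatives of
$H_2$ are $O(\delta)$ on $\partial B_4$. So for small $\delta$, Lemma \ref{steep}
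applies to $H$ with $E=\eps e^tm$. The function $H$ is regular on $\overline{B_4}$, by
interior estimates. Together with Lemma \ref{steep}, this shows that $H_t$ is bounded
above on $B_4\times[0,T)$. For a large constant $K^*$, the function
\[
c=e^{-t}(K^*+H)
\]
is therefore positive, solves the third equation of \eqref{sys}, and satisfies
\begin{equation}\label{c}
c_t\le-1,\qquad|\nabla c|\ge K^{-1}d^{4\gamma-1}\qquad\text{on }
\mathcal D:=(B_4\times[0,T])\setminus\{(0,T)\}.
\end{equation}

\emph{The sperm density.} The function $-2\zeta_2(m-\widehat m)$ is smooth up to $t=T$
and has integral zero. By Bogovski\u\i's formula \cite[Section III.3]{Galdi}, it equals
$\nabla\cdot J_1$, where $J_1$ is smooth up to $t=T$ and supported in a fixed compact
subset of $B_4$. Thus $Z=\nabla\cdot(J_0+J_1)$. Put
\[
F=\nabla Z-uZ-\partial_t(J_0+J_1).
\]
Then \eqref{rho} and the equation for $m$ give
\[
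\rho_t+u\cdot\nabla\rho=\Delta\rho-\nabla\cdot F-\rho m .
\]
The field $F$ is regular and supported in a fixed compact subset of $B_4$. By
\eqref{vr} and \eqref{n2}, $|F|\le Kd^{-4}$. On $\mathcal D$ define the smooth matrix
field
\[
\cS_*=\frac{F\otimes\nabla c}{\rho|\nabla c|^2},\qquad\text{so that}\qquad
\rho\,\cS_*\nabla c=F .
\]
By \eqref{c} and \eqref{low},
\begin{equation}\label{Sstar}
|\cS_*|\le K\rho^{-1}d^{-3-4\gamma}\le K\rho^{\frac{5\gamma}{3-\gamma}}
\le K_2(1+\rho)^{-\alpha}.
\end{equation}

\emph{Removing the dependence on time.} Consider the map
\[
\Psi:\mathcal D\to B_4\times\R^2,\qquad\Psi(x,t)=(x,\rho(x,t),c(x,t)).
\]
It is an injective immersion, because $c_t\le-1$. It is proper, because
$\rho\to\infty$ at $(0,T)$. Its image is thus a closed embedded submanifold with
boundary. By local extension and a partition of unity, $\cS_*\circ\Psi^{-1}$ extends to
a smooth matrix field $\widetilde\cS$ on $B_4\times\R^2$.

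By \eqref{Sstar}, the open set $\{|\widetilde\cS|<2K_2(1+|\rho|)^{-\alpha}\}$ contains
$\Psi(\mathcal D)$. Multiply $\widetilde\cS$ by a smooth cut-off function which is
supported in this set and equals $1$ on $\Psi(\mathcal D)$. Multiply it also by a
cut-off function of $x$ in $C_0^\infty(B_4)$ which equals $1$ on the support of $F$.
Extended by zero, the result is a tensor $\cS\in C^\infty(\Ob\times[0,\infty)^2)$. It
satisfies \eqref{S}, and $\rho\,\cS(x,\rho,c)\nabla c=F$ along our functions.

Near $\partial\Omega$ we have $\cS=0$, $u=0$ and $\rho=K_*+m$, so all boundary
conditions hold. Hence $(\rho,m,c,u,P)$ is a classical solution on $[0,T)$, and its
initial values are smooth and satisfy \eqref{data}. By Lemma \ref{unique} it is the
only one.

Finally, by \eqref{n1} and \eqref{rho}, the function
$\rho-\eps^{-2}\sigma^{-3/2}N_\eps(x/\sqrt\sigma)$ is regular and dominated by
$K|x|^{\gamma-3}$. It therefore converges in $L^1(\Omega)$ as $t\nearrow T$. This gives
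\eqref{dirac} with $M_0=\eps^{-2}\int_{\R^3}N_\eps>0$.

(ii) Given $\alpha<-\frac13$, choose $\gamma\in(0,\frac15]$ with
$\frac{1+\gamma}{3-\gamma}\le-\alpha$. Keep $n$ and $J_0$, but repeat the construction
with $u\equiv0$ and $\phi\equiv0$. The Stokes system is then trivially satisfied, and
Lemma \ref{egg} holds with the same proof.

Now $H$ is smooth on $\overline{B_4}\times[0,T]$, and $H_1-x_3$ solves the heat equation
in all of $B_5$. The interior estimates used above give $|\nabla H-e_3|\le\frac12$ on
$B_4\times[0,T]$ for small $\eps$ and $\delta$. So \eqref{c} holds with the gradient
bound replaced by $|\nabla c|\ge K^{-1}$, and \eqref{Sstar} becomes
\[
|\cS_*|\le K\rho^{-1}d^{-4}\le K\rho^{\frac{1+\gamma}{3-\gamma}}
\le K_2(1+\rho)^{-\alpha}.
\]
The rest of the proof is unchanged.
\end{proof}

\section{Proof of the main results for general $\cS$}

It remains to remove \eqref{cut} from Proposition \ref{P1}. We approximate $\cS$ as in
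\cite{CL,LPW,Zheng}.

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Choose $\zeta_j\in C_0^\infty(\Omega)$ with $0\le\zeta_j\le1$ and $\zeta_j\to1$
pointwise. Choose a smooth $0\le\psi\le1$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on
$[2,\infty)$. The tensors
\[
\cS_j(x,\rho,c)=\zeta_j(x)\psi(\rho/j)\cS(x,\rho,c)
\]
satisfy \eqref{cut}, and they satisfy \eqref{S} with the same $C_S$ and $\alpha$. By
Proposition \ref{P1}, the corresponding solutions $(\rho_j,m_j,c_j,u_j,P_j)$ are global
and obey \eqref{bound} uniformly in $j$. Testing by $\rho_j$ also bounds
$\nabla\rho_j$ in $L^2(\Omega\times(0,t_1))$ for each $t_1$.

Fix $0<t_0<t_1$. The fluxes $\rho_j(u_j+\cS_j\nabla c_j)$ and $m_ju_j$ are uniformly
bounded, so $\rho_j$ and $m_j$ are uniformly H\"older continuous on
$\Ob\times[t_0,t_1]$ \cite{LSU}. Schauder estimates for the Stokes system \cite{Sol}
and for the heat equation \cite{LSU} then bound $u_j,m_j,c_j$ in
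$C^{2+\theta,1+\theta/2}$, and $\nabla P_j$ in $C^{\theta,\theta/2}$, on such sets, for
some $\theta>0$. Normalize $P_j$ to have mean zero. A subsequence converges to a limit
$(\rho,m,c,u,P)$. This limit satisfies \eqref{bound} and solves the equations and
boundary conditions for $m$, $c$ and $u$ classically.

Moreover, $\rho$ is a weak solution of
\[
\rho_t=\nabla\cdot(\nabla\rho-F)-\rho m,\qquad(\nabla\rho-F)\cdot\nu=0,\qquad
F=\rho u+\rho\cS(x,\rho,c)\nabla c .
\]
We multiply by a cut-off function in time and regard this as a linear problem with $F$
given. Since $F$ is H\"older continuous, the gradient estimate for conormal problems
\cite{Lieb} gives $\rho\in C^{1+\theta,(1+\theta)/2}$ on $\Ob\times[t_0,t_1]$, after
decreasing $\theta$ if necessary. As $\cS\in C^2$, the field $F$ then belongs to the
same class. Schauder theory for the Neumann problem \cite[Theorem IV.5.3]{LSU} and the
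uniqueness of weak solutions now give $\rho\in C^{2+\theta,1+\theta/2}$. Thus the first
equation and its boundary condition hold classically.

By the variation-of-constants formula and Lemma \ref{semi}, for $t\le1$ and all $j$,
\[
\|\rho_j(t)-e^{t\Delta}\rho_0\|_\infty+\|m_j(t)-e^{t\Delta}m_0\|_\infty
+\|c_j(t)-e^{t\Delta}c_0\|_\infty+\|u_j(t)-e^{-tA}u_0\|_\infty\le Kt^{\frac18}.
\]
Hence the limit attains the initial data continuously. It is a global classical
solution, and it is unique by Lemma \ref{unique}. This proves Theorem \ref{T1}.
Theorem \ref{T2} now follows from Proposition \ref{P2}.
\end{proof}

\end{document}
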